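\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\CSF}{\mathrm{CSF}}
\newcommand{\POP}{\mathrm{POP}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\Codes}{\mathcal{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\B}[1]{\mathbf{#1}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\quinv}{quinv}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\SE}{SE}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\bcomp}{boxcomp}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\rsort}{rsort}
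\DeclareMathOperator{\dsplice}{dsplice}
\DeclareMathOperator{\code}{code}

\begin{document}
\title[$q$-Whittaker polynomials and binary words]{$q$-Whittaker polynomials: \\ binary words, bijections and branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhattacharya, Ratheesh and Viswanath constructed two bijections from column
strict fillings to partition overlaid patterns, one for the statistic
\emph{inv} and one for \emph{quinv}. The bijections preserve weights, commute
with projection and branching, and differ by box complementation. We give a
short, self-contained proof of this theorem. We encode a filling, with columns
in any order of length, by an array of binary words. The two statistics count
the subwords $10$ and $01$, and the splice operation leaves every word
unchanged. The latter fact shows in one step that branching is well defined and
that it commutes with both bijections. It also yields the braid relations for
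the splice operators.
\end{abstract}
\maketitle

\section{Introduction}

Let $\lambda$ be a partition with at most $n$ nonzero parts. Setting $t=0$ in
the Macdonald polynomial $P_\lambda(x_1,\dots,x_n;q,t)$ gives the $q$-Whittaker
polynomial $W_\lambda$. It has the three monomial expansions
\[
W_\lambda=\sum_{F\in\CSF_n(\lambda)}x^Fq^{\inv(F)}
=\sum_{F\in\CSF_n(\lambda)}x^Fq^{\quinv(F)}
=\sum_{(T,\Lambda)\in\POP(\lambda)}x^Tq^{|\Lambda|}.
\]
The first two run over column strict fillings and come from the formulas of
Haglund--Haiman--Loehr \cite{HHL} and Ayyer--Mandelshtam--Martin \cite{AMM}. The
third is the fermionic formula, written in terms of the partition overlaid
patterns of \cite{RRV}. These patterns index the Chari--Loktev basis of a local
Weyl module \cite{CL}, and they carry natural projection and branching maps.

Bhattacharya, Ratheesh and Viswanath \cite{BRVa,BRV} defined projection and
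branching for fillings. Their branching map deletes the entries $n$ and then
restores a partition shape by repeatedly \emph{splicing} adjacent columns. Their
main theorem \cite[\S6]{BRV}, restated as Theorem~\ref{thm:main} below, matches
the two models by bijections that respect all of this structure.

Branching is the laborious part of their proof, and it is handled by two separate
arguments. The order of the splices is shown to be immaterial by a special case
of the braid relations, a reduction to a Young subgroup and Tits' theorem on
reduced words \cite[\S\S5.3, 5.5]{BRV}. Compatibility with the bijections is then
obtained by following triples of cells through a splice, in five cases
\cite[\S9.1]{BRV}.

We replace both arguments by one invariant. For each $i$ and $a$, we look at the
columns having exactly $i$ entries $\le a$ and record, from left to right, which
of them contain $a$. This gives an array of binary words, defined whether or not
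the shape is a partition. The theorem follows from three facts.
\begin{enumerate}
\item On any fixed shape, the words determine the filling and can be prescribed
freely (Proposition~\ref{prop:code}).
\item The statistics $\inv$ and $\quinv$ count the subwords $10$ and $01$
(Proposition~\ref{prop:stat}).
\item A splice changes none of the words (Lemma~\ref{lem:splice}).
\end{enumerate}
Each is proved directly from the definitions, and no result of \cite{BRV} or of
any other paper is assumed.

The bijections we obtain are those of \cite{BRV}, and several ingredients have
precedents. For partition shapes, the letters of our words correspond to the
candidate cells in the inverse map of \cite[\S9.2]{BRV}, and to the paths of
types I and II in a tile of the lattice diagrams of \cite[\S11]{BRV}. The
subwords $10$ correspond to triples first counted by Zelevinsky
\cite[Appendix to Chapter II]{Mac}. The cancellation in
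Proposition~\ref{prop:stat} is a variant of the one in \cite[\S2]{HHL} and
\cite[\S8]{BRV}. Our contribution is to use the words on all column compositions
and to observe that they are a complete invariant for splicing. This rests on
recognising the splice as the classical exchange of tails of two lattice paths
\cite{Lin,GV}.

Among later works, Bhattacharya \cite{Bha} equates the inv and quinv expansions
by means of Dyck path symmetric functions, and Chou \cite{Chou} applies the
inverse map of \cite{BRV} to Garsia--Haiman modules. Basu and Bhattacharya
\cite{BB} remove the largest entry recursively, as we do in
Proposition~\ref{prop:code}. They sort the columns after each removal, which
leads to statistics different from $\inv$ and $\quinv$. For maps exchanging
adjacent columns of general fillings, see \cite{DM} and its references. We know
of no proof of the branching statement other than the one in \cite{BRV}.

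Sections~\ref{sec:csf}--\ref{sec:branch} recall the definitions, and
section~\ref{sec:main} states the theorem. Its proof occupies
sections~\ref{sec:words}--\ref{sec:complete}. Section~\ref{sec:further}, which
the proof does not need, identifies our maps with those of \cite{BRV} and
derives the braid relations.

\section{Column strict fillings}\label{sec:csf}

\subsection{}
Fix $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ and put $[n]=\{1,\dots,n\}$.
We draw the diagram $\dg(\lambda)$ in the English convention, and write $(i,c)$
for the cell in row $i$ and column $c$. A \emph{column composition} is a finite
sequence of top-aligned columns of cells, possibly empty. Let $\Comp(\lambda)$
consist of those whose nonempty columns are the columns of $\dg(\lambda)$ in
some order. Equivalently, row $i$ has $\lambda_i$ cells for $i\le n$, and there
are no further rows. If the column lengths weakly decrease, we ignore the empty
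columns and identify the shape with $\lambda$.

For $\gamma\in\Comp(\lambda)$, let $\CSF_n(\gamma)$ be the set of fillings $F$ of
$\gamma$ by elements of $[n]$ that increase strictly down each column. We put
$x^F=\prod_{u\in\gamma}x_{F(u)}$, and $F(u)=\infty$ for cells $u$ outside
$\gamma$.

\subsection{}
Let $F\in\CSF_n(\lambda)$. Among the cells of $\dg(\lambda)$, the cell $(i,c)$
\begin{itemize}
\item \emph{inv-attacks} $(i,c')$ for $c'>c$, and $(i-1,c')$ for $c'<c$;
\item \emph{quinv-attacks} $(i,c')$ for $c'<c$, and $(i-1,c')$ for $c'>c$.
\end{itemize}
For $v\in\{\inv,\quinv\}$, let $N_v(F)$ be the number of pairs $(u,u')$ such that
$u$ $v$-attacks $u'$ and $F(u)>F(u')$. Let $\arm(u)$ count the cells to the right
of $u$ in its row, and let $u^\uparrow$ be the cell just above $u$. The
statistics of \cite{HHL,AMM} are
\begin{equation}\label{eq:statdef}
\inv(F)=N_{\inv}(F)-\sum_u\arm(u),\qquad
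\quinv(F)=N_{\quinv}(F)-\sum_u\arm(u^\uparrow).
\end{equation}
The sums run over the descents of $F$, which for a column strict filling are all
the cells below the first row.

\section{Partition overlaid patterns}\label{sec:pop}

\subsection{}
The set $\GT(\lambda)$ of \emph{Gelfand--Tsetlin patterns} consists of the
integer arrays $T=(T^j_i)_{1\le i\le j\le n}$ with last row $T^n=\lambda$ for
which the differences
\[
\NE_{ij}(T)=T^{j+1}_i-T^j_i,\qquad \SE_{ij}(T)=T^j_i-T^{j+1}_{i+1}
\qquad(1\le i\le j<n)
\]
are nonnegative. In particular $\mu=T^{n-1}$ satisfies
$\lambda_i\ge\mu_i\ge\lambda_{i+1}$ for $1\le i<n$, a relation written
$\mu\prec\lambda$. We identify $T$ with the semistandard tableau that has
$T^j_i$ entries $\le j$ in row $i$, and let $x^T$ be the weight of that tableau.

A partition \emph{fits in a $k\times\ell$ box} if it has the form
$\nu=(\nu_1\ge\dots\ge\nu_k\ge0)$ with all parts at most $\ell$. Its complement
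in the box is $\nu^c=(\ell-\nu_k,\dots,\ell-\nu_1)$. The set $\POP(\lambda)$ of
\emph{partition overlaid patterns} consists of the pairs $(T,\Lambda)$, where
$T\in\GT(\lambda)$ and $\Lambda=(\Lambda_{ij})_{1\le i\le j<n}$ is an array of
partitions with $\Lambda_{ij}$ fitting in an $\NE_{ij}(T)\times\SE_{ij}(T)$ box.
We put $|\Lambda|=\sum_{i,j}|\Lambda_{ij}|$. For $n=0$, each of
$\CSF_0(\emptyset)$, $\GT(\emptyset)$ and $\POP(\emptyset)$ has one element.

\subsection{}
Projection, branching and box complementation are the maps
\[
\pr(T,\Lambda)=T,\qquad \br(T,\Lambda)=(T^\dag,\Lambda^\dag),\qquad
\bcomp(T,\Lambda)=\bigl(T,(\Lambda_{ij}^c)\bigr).
\]
Here $T^\dag$ omits the row $T^n$, and $\Lambda^\dag$ omits the entries indexed
by $(i,n-1)$. Thus $\br(T,\Lambda)\in\POP(\mu)$ with $\mu=T^{n-1}$.

\section{Projection and branching for fillings}\label{sec:branch}

The three operations of this section are taken from \cite[\S5]{BRV}.

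\subsection{Row sorting}
For $F\in\CSF_n(\lambda)$, the filling $\rsort(F)$ has the same entries as $F$ in
each row, arranged in weakly increasing order.

\subsection{Splicing}\label{sec:splice}
Let $\sigma=(\sigma_1<\dots<\sigma_k)$ and $\tau=(\tau_1<\dots<\tau_\ell)$ be
columns with $k<\ell$. Put $\sigma_0=0$ and
\begin{equation}\label{eq:m}
m=\max\{\,r:1\le r\le k+1,\ \sigma_{r-1}<\tau_r\,\}.
\end{equation}
The \emph{splice} replaces $\sigma$ and $\tau$ respectively by
\[
(\sigma_1,\dots,\sigma_{m-1},\tau_m,\dots,\tau_\ell)
\quad\text{and}\quad
(\tau_1,\dots,\tau_{m-1},\sigma_m,\dots,\sigma_k).
\]
Put $p=\tau_m$. Then $\sigma_{m-1}<p$, and if $m\le k$ the maximality of $m$
gives $\sigma_m\ge\tau_{m+1}>p$. Hence
\begin{equation}\label{eq:tails}
\begin{gathered}
\text{both columns have exactly $m-1$ entries less than $p$,}\\
\text{and the splice exchanges their entries $\ge p$.}
\end{gathered}
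\end{equation}
So the new columns are strictly increasing, their lengths are interchanged, and
every entry stays in its row. If column $b$ of a filling $G$ is shorter than
column $b+1$, we write $\Sp_bG$ for the result of splicing these two columns.

\subsection{Delete and splice}
Given a column strict filling $F$ with entries in $[n]$, let $F^\dag$ be the
filling with entries in $[n-1]$ left when the cells containing $n$ are removed.
For $F\in\CSF_n(\lambda)$, start from $F^\dag$ and, as long as some column $b$ is
shorter than column $b+1$, choose such a $b$ and apply $\Sp_b$. Each step lowers
the number of pairs of columns in which the left one is shorter. The process
therefore stops, at a filling of partition shape, which is denoted
$\dsplice(F)$. That it does not depend on the choices is part of what we prove.

\section{The main result}\label{sec:main}

\begin{thm}[Bhattacharya--Ratheesh--Viswanath]\label{thm:main}
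Let $n\ge1$ and $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$. The constructions
of section~\ref{sec:branch} give well-defined maps
\[
\rsort:\CSF_n(\lambda)\to\GT(\lambda),\qquad
\dsplice:\CSF_n(\lambda)\to\bigsqcup_{\mu\prec\lambda}\CSF_{n-1}(\mu).
\]
There are bijections $\psi_{\inv},\psi_{\quinv}:\CSF_n(\lambda)\to\POP(\lambda)$,
defined for all $n$ and $\lambda$, such that for $v\in\{\inv,\quinv\}$:
\begin{enumerate}
\item[(1)] if $\psi_v(F)=(T,\Lambda)$, then $x^F=x^T$ and $v(F)=|\Lambda|$;
\item[(2A)] $\pr\circ\,\psi_v=\rsort$;
\item[(2B)] $\br\circ\,\psi_v=\psi_v\circ\dsplice$;
\item[(3)] $\psi_{\quinv}=\bcomp\circ\,\psi_{\inv}$.
\end{enumerate}
\end{thm}

\section{Binary words}\label{sec:words}

\subsection{The code of a filling}
Let $\gamma\in\Comp(\lambda)$ and $F\in\CSF_n(\gamma)$. For $0\le a\le n$, the
\emph{height} $h_a(c)$ is the number of entries $\le a$ in column $c$. Clearly
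$h_a(c)\le a$, and column strictness gives
\begin{equation}\label{eq:height}
F(i,c)\le a\iff h_a(c)\ge i.
\end{equation}

\begin{definition}
Let $T^j_i$ be the number of entries $\le j$ in row $i$ of $F$. For
$1\le i\le j<n$, form a word $w_{ij}$ by scanning the columns $c$ with
$h_{j+1}(c)=i$ from left to right, writing $1$ if the column contains $j+1$ and
$0$ if it does not. We set $\code(F)=(T,w)$, where $w=(w_{ij})$.
\end{definition}

By \eqref{eq:height}, the word $w_{ij}$ has length $T^{j+1}_i-T^{j+1}_{i+1}$. Its
ones correspond to the entries $j+1$ in row $i$, of which there are
$T^{j+1}_i-T^j_i$. Therefore
\begin{equation}\label{eq:content}
w_{ij}\text{ consists of $\NE_{ij}(T)$ ones and $\SE_{ij}(T)$ zeros.}
\end{equation}
These numbers are thus nonnegative, so $T\in\GT(\lambda)$. The tableau $T$ has
the same entries as $F$ in each row. Hence $x^T=x^F$, and $T=\rsort(F)$ when
$\gamma=\lambda$.

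Let $\Codes(\lambda)$ be the set of all pairs $(T,w)$ in which
$T\in\GT(\lambda)$ and $w$ is an array of words satisfying \eqref{eq:content}.
Let $w^\dag$ omit the words $w_{i,n-1}$. Removing the entries $n$ does not affect
the heights $h_a$ with $a<n$, so
\begin{equation}\label{eq:dagger}
\code(F)=(T,w)\quad\Longrightarrow\quad\code(F^\dag)=(T^\dag,w^\dag).
\end{equation}

\begin{proposition}\label{prop:code}
For every $\gamma\in\Comp(\lambda)$, the map
$\code:\CSF_n(\gamma)\to\Codes(\lambda)$ is a bijection.
\end{proposition}

\begin{proof}
We use induction on $n$; for $n=0$ both sets have one element. Let $n\ge1$ and
$(T,w)\in\Codes(\lambda)$, and put $\mu=T^{n-1}$. For $1\le i<n$, the number of
columns of $\gamma$ of length $i$ is $\lambda_i-\lambda_{i+1}$, which is the
length of $w_{i,n-1}$. Match these columns with the letters of that word from
left to right, and mark the bottom cell of each column matched with a $1$. Mark
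also every cell of row $n$. Row $i<n$ then has $\lambda_i-\mu_i$ marked cells, so
the unmarked cells form a shape $\gamma^\dag\in\Comp(\mu)$.

In any $F\in\CSF_n(\gamma)$ the heights $h_n(c)$ are the column lengths, and row
$n$ contains only the entry $n$. So $F$ has the prescribed words $w_{i,n-1}$ if
and only if its entries $n$ occupy exactly the marked cells. By
\eqref{eq:dagger}, the fillings with code $(T,w)$ are therefore those obtained by
writing $n$ in the marked cells and filling the rest with an element of
$\CSF_{n-1}(\gamma^\dag)$ of code $(T^\dag,w^\dag)$. By induction there is
exactly one.
\end{proof}

\subsection{Definition of $\psi_{\inv}$ and $\psi_{\quinv}$}
Let $z$ be a word with $k$ ones and $\ell$ zeros. For each $1$, taken from left
to right, count the zeros to its right, and let $\pi(z)$ be the resulting
sequence. This is the familiar bijection from such words to the partitions
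fitting in a $k\times\ell$ box: the inverse inserts ones into a string of $\ell$
zeros at the places given by the parts. A $1$ with $r$ zeros to its right has
$\ell-r$ zeros to its left, so the reversed word satisfies
\begin{equation}\label{eq:rev}
\pi(z^{\rev})=\pi(z)^c.
\end{equation}
For $F\in\CSF_n(\lambda)$ with $\code(F)=(T,w)$, define
\begin{equation}\label{eq:psi}
\psi_{\inv}(F)=\bigl(T,(\pi(w_{ij}))\bigr),\qquad
\psi_{\quinv}(F)=\bigl(T,(\pi(w_{ij}^{\rev}))\bigr).
\end{equation}
By Proposition~\ref{prop:code}, both are bijections onto $\POP(\lambda)$. We have
already seen that $x^F=x^T$ and that (2A) holds, and \eqref{eq:rev} gives (3).

\begin{example}
Take the running example of \cite{BRV}, with $n=4$ and $\lambda=(10,6,4,0)$. In
the table, $h_a(c)$ is bold when column $c$ contains $a$.
\[
\begin{array}{c|cccccccccc|l}
   &1&1&2&1&2&1&2&4&4&3&\\
F  &2&2&3&3&3&4& & & & &\\
   &3&3&4&4& & & & & & &\\ \hline
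h_2&\B2&\B2&\B1&1&\B1&1&\B1&0&0&0& w_{11}=10101\\
h_3&\B3&\B3&\B2&\B2&\B2&1&1&0&0&\B1& w_{12}=001,\ w_{22}=111\\
h_4&3&3&\B3&\B3&2&\B2&1&\B1&\B1&1& w_{13}=0110,\ w_{23}=01,\ w_{33}=0011
\end{array}
\]
The words contain $5$ subwords $10$ and $12$ subwords $01$ (with letters not
necessarily adjacent), and indeed $\inv(F)=5$ and $\quinv(F)=12$.
\end{example}

\section{The statistics inv and quinv}\label{sec:stat}

The next proposition completes the proof of part (1) of
Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:stat}
If $F\in\CSF_n(\lambda)$ has code $(T,w)$, then
\[
\inv(F)=\sum_{i,j}|\pi(w_{ij})|,\qquad
\quinv(F)=\sum_{i,j}|\pi(w_{ij}^{\rev})|.
\]
\end{proposition}

\begin{proof}
Write $c\lhd c'$ to mean $c<c'$ if $v=\inv$, and $c>c'$ if $v=\quinv$. In both
cases the attacks are of the two types
\[
\text{(a) $(i,c)$ attacks $(i,c')$},\qquad
\text{(b) $(i+1,c')$ attacks $(i,c)$},\qquad\text{where } c\lhd c'.
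\]
The sum subtracted in \eqref{eq:statdef} is the number of attacks of type (b).
Indeed, for $\quinv$, a cell $u$ attacks $\arm(u^\uparrow)$ cells of the row
above. For $\inv$, the successive cells of a row attack $0,1,2,\dots$ cells of
the row above, and these numbers are the arms of that row in reverse order.

Thus $v(F)$ is the number of attacks of type (a) in which the attacker has the
larger entry, minus the number of attacks of type (b) in which it does not. With
$\chi$ denoting the indicator of a condition,
\[
v(F)=\sum_{(i,c)\in\dg(\lambda)}\ \sum_{c':\,c\lhd c'}
\Bigl(\chi\bigl[F(i,c')<F(i,c)\bigr]-\chi\bigl[F(i+1,c')\le F(i,c)\bigr]\Bigr).
\]
Put $a=F(i,c)$. By \eqref{eq:height}, the summand equals
$\chi[h_{a-1}(c')\ge i]-\chi[h_a(c')\ge i+1]$. Since $h_a(c')-h_{a-1}(c')$ is $0$
or $1$, this is $1$ if
\[
h_{a-1}(c')=h_a(c')=i,
\]
and $0$ otherwise. The displayed condition forces $i<a$, and it says that column
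$c'$ supplies a $0$ to $w_{i,a-1}$, the word to which the cell $(i,c)$ supplies a
$1$. Hence $v(F)$ counts the pairs formed by a $1$ and a $0$ of the same word,
with the $0$ on the right for $\inv$ and on the left for $\quinv$.
\end{proof}

\section{Completing the proof of Theorem~\ref{thm:main}}\label{sec:complete}

\subsection{}
Only the assertions about $\dsplice$ remain. They rest on the following lemma.

\begin{lemma}\label{lem:splice}
Splicing two adjacent columns of a column strict filling does not change its
code.
\end{lemma}

\begin{proof}
We use the notation of \S\ref{sec:splice}. Entries stay in their rows, so $T$ is
unchanged. Fix $a$. The words $w_{i,a-1}$ depend only on two data for each
column: its height $h_a$, and whether it contains $a$. By \eqref{eq:tails}, the
splice leaves these data alone if $a<p$, and interchanges the data of $\sigma$
and $\tau$ if $a\ge p$.

Suppose that $\sigma$ and $\tau$ have the same height $h_a=r$. Then $r\le k$ and
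$\sigma_r\le a<\tau_{r+1}$. So $r+1\le m$ by \eqref{eq:m}, and $a<\tau_m=p$.
Consequently, for $a\ge p$ the two columns have different heights and never
contribute to the same word $w_{i,a-1}$. As they are adjacent, interchanging
their data changes no word.
\end{proof}

\begin{example}
For $\sigma=(1,5)$ and $\tau=(2,3,4)$ we have $p=3$. The heights
$h_1,\dots,h_5$ before and after the splice are
\[
\begin{array}{c|cc|ccc}
(1,5)&\B1&1&1&1&\B2\\
(2,3,4)&0&\B1&\B2&\B3&3
\end{array}
\qquad\longmapsto\qquad
\begin{array}{c|cc|ccc}
(1,3,4)&\B1&1&\B2&\B3&3\\
(2,5)&0&\B1&1&1&\B2
\end{array}
\]
Viewed as lattice paths, the two height sequences exchange their tails after
their last meeting point.
\end{example}

\subsection{}
Let $F\in\CSF_n(\lambda)$ have code $(T,w)$, and let $D$ be the outcome of the
delete-and-splice procedure for any sequence of choices. By
Lemma~\ref{lem:splice} and \eqref{eq:dagger},
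\[
\code(D)=\code(F^\dag)=(T^\dag,w^\dag).
\]
The shape of $D$ is a partition, so it is $\mu=T^{n-1}\prec\lambda$. By
Proposition~\ref{prop:code}, only one element of $\CSF_{n-1}(\mu)$ has this code.
Hence $D$ is independent of the choices. Finally, substituting
$\code(D)=(T^\dag,w^\dag)$ in \eqref{eq:psi} gives $\psi_v(D)=\br(\psi_v(F))$,
which is (2B). This proves Theorem~\ref{thm:main}. \qed

\section{Further remarks}\label{sec:further}

\subsection{Comparison with the original bijections}
In \cite[\S\S7--8]{BRV}, the parts of $\Lambda_{ij}$ are attached to the cells
$(i,c)$ with entry $j+1$. The part attached to $(i,c)$ counts the columns $c'$
with
\[
F(i,c')<j+1<F(i+1,c'),
\]
where $c'>c$ for $\inv$ and $c'<c$ for $\quinv$. By \eqref{eq:height}, the
displayed inequalities say that column $c'$ supplies a $0$ to $w_{ij}$. So the
maps \eqref{eq:psi} coincide with those of \cite{BRV}, and the applications given
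there to Chari--Loktev bases and direct limits hold for them as stated.

\subsection{The braid relations}
In \cite[\S5]{BRV} the operator $\Sp_b$ is defined for all column lengths. It is
the identity if columns $b$ and $b+1$ are equally long. Otherwise it is the
splice of \S\ref{sec:splice}, with the shorter column in the role of $\sigma$.
The braid relation is proved there when two of the three columns involved have
equal length, and the general case is announced for a sequel. It follows at once
from the code.

\begin{corollary}
Let $\Gamma$ be the set of shapes in $\Comp(\lambda)$ with exactly $d$ columns.
Sending the transposition $(b\ \,b+1)$ to $\Sp_b$ defines an action of the
symmetric group $S_d$ on $\bigsqcup_{\gamma\in\Gamma}\CSF_n(\gamma)$. Two
fillings lie in the same orbit if and only if they have the same code.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:code}, shape and code identify this set with
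$\Gamma\times\Codes(\lambda)$. The proof of Lemma~\ref{lem:splice} does not use
which of the two columns is on the left. So $\Sp_b$ fixes the second factor, and
on the first it interchanges the lengths of columns $b$ and $b+1$. These
interchanges generate the transitive action of $S_d$ on $\Gamma$.
\end{proof}

\end{document}
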